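\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Monge problem for Borel distances]{One-dimensional reduction of the Monge problem for arbitrary Borel distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_L$ be any Borel distance, possibly infinite, on a Polish space. We prove that a $d_L$-cyclically monotone plan satisfying one non-degeneracy condition can be reduced, at the same cost, to one-dimensional problems with non-atomic first marginals. It is then a weak limit of transport maps with the same cost, which are invertible if the condition also holds at the target. This removes from the theorem of Bianchini and Cavalletti the non-branching assumption and all the assumptions on geodesics.

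The condition is sharp. If $d_L$ is lower semicontinuous, a pair $(\mu,\nu)$ has a non-degenerate optimal plan if and only if the Monge problem from $\mu$ to $(1-t)\mu+t\nu$ is solvable for every $t$, or just for a sequence $t\downarrow0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d)$ be a Polish space and $d_L:X\times X\to[0,+\infty]$ a Borel distance. For $\mu,\nu\in\mathcal P(X)$, the Monge problem consists in minimizing
\[
\I(T)=\int d_L(x,T(x))\,\mu(dx)
\]
among Borel maps with $T_\sharp\mu=\nu$. We write $\I(\pi)=\int d_L\,d\pi$ for a plan $\pi\in\Pi(\mu,\nu)$, and $W(\mu,\nu)$ for the infimum over all plans. A plan or a map is \emph{optimal} if its cost is finite and equal to $W(\mu,\nu)$.

The classical approach goes back to Sudakov \cite{Su}: one partitions the space into sets on which the problem is elementary, and studies the conditional probabilities of $\mu$. The Euclidean problem was solved in \cite{EG,CFM,TW}. For a general norm, existence was proved in \cite{CDP} and a decomposition of Sudakov type in \cite{BD}.

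Bianchini and Cavalletti \cite{BC} carried out this program in metric spaces. They assume that $(X,d_L)$ is geodesic and non-branching, and that geodesics are continuous and locally compact with respect to $d$. The transport rays of a cyclically monotone plan $\pi$ then form a measurable partition. Their Assumption 1 asks that, whenever $\mu(A)>0$, uncountably many translates $A_t$ of $A$ along the rays have positive measure. It implies that the conditional probabilities on the rays are continuous (i.e.\ non-atomic), and hence that some map has the same cost as $\pi$ \cite[Theorems 1.1 and 6.2]{BC}.

The method was later applied to the Wiener space \cite{CavW} and to spaces where branching is negligible \cite{CavR,CavO}. Partitions into rays are also used in the recent papers \cite{Ak,AM}. If branching is not negligible, the rays overlap. Cavalletti \cite{CavB} then works on connected unions of rays, under further assumptions on their topology and their shape. Kobayashi \cite{Ko} treats a class of branching distances on convex subsets of $\R^n$ by the method of \cite{CDP}.

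\subsection{Overview of the paper}

We show that a one-dimensional reduction is possible with no assumption on $d_L$. The elements of our partition are not whole rays. They are subsets of rays, in general very thin, selected so as to be disjoint.

A set $C\subset X$ is a \emph{chain from $x$ to $y$} if $d_L(x,y)<+\infty$ and, for all $z,z'\in C$,
\begin{equation}\label{E:chain}
d_L(x,z)+d_L(z,y)=d_L(x,y),\qquad d_L(z,z')=|d_L(x,z)-d_L(x,z')|.
\end{equation}
For instance, any subset of a geodesic from $x$ to $y$ is a chain. We denote by $\mu_\pi$ and $\nu_\pi$ the marginals of $\pi\llcorner_{\{x\ne y\}}$.

\begin{definition}\label{D:sweep}
A plan $\pi$ \emph{sweeps} a finite measure $\xi$ on $X$ if, for all Borel sets $A$ with $\xi(A)>0$ and $\Gamma$ with $\pi(\Gamma)=1$, the set $A$ contains an uncountable Borel chain from $x$ to $y$ for some $(x,y)\in\Gamma$. The plan is \emph{non-degenerate} if it sweeps $\mu_\pi$.
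\end{definition}

The next definition describes what Sudakov's method is meant to produce.

\begin{definition}\label{D:red}
A plan $\rho\in\Pi(\mu,\nu)$ is \emph{reduced} if there are a Borel set $M\subset X$, a Borel map $f$ from $M$ to a Polish space, and a Borel function $\tau:M\to\R$, such that
\[
\rho=(\Id,\Id)_\sharp\mu\llcorner_{X\setminus M}+\int\mu_q\otimes\nu_q\,m(dq),
\]
where $\mu\llcorner_M=\int\mu_q\,m(dq)$ is the disintegration with respect to $f$, and for $m$-a.e.\ $q$:
\begin{enumerate}
\item $\mu_q$ is continuous;
\item $\tau$ embeds $(f^{-1}(q),d_L)$ isometrically in $\R$;
\item for $\nu_q$-a.e.\ $w$, the function $d_L(\cdot,w)+\tau$ is a finite constant on $f^{-1}(q)$.
\end{enumerate}
\end{definition}

We call a plan or a map \emph{monotone} if it has finite cost and is $d_L$-cyclically monotone. A map is \emph{invertible} if it is injective on a Borel set of full measure. Our main result is the following.

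\begin{theorem}\label{T:main}
Let $d_L$ be any Borel distance, and let $\pi\in\Pi(\mu,\nu)$ be monotone and non-degenerate.
\begin{enumerate}
\item There is a reduced monotone plan $\rho\in\Pi(\mu,\nu)$ with $\I(\rho)=\I(\pi)$.
\item There are monotone Borel maps $T_n$ with $(T_n)_\sharp\mu=\nu$ and $\I(T_n)=\I(\pi)$, such that $(\Id,T_n)_\sharp\mu\rightharpoonup\pi$.
\item If $\pi$ also sweeps $\nu_\pi$, the maps $T_n$ can be taken invertible.
\end{enumerate}
Conversely, every reduced plan is non-degenerate.
\end{theorem}

In a non-branching geodesic space, Assumption 1 of \cite{BC} implies non-degeneracy (Proposition \ref{P:BC}). So Theorem \ref{T:main} contains \cite[Theorem 6.2]{BC}, and shows that the continuity and local compactness of geodesics are not needed there. As in \cite{BC}, the plan need not be optimal and no potential is used.

Non-degeneracy is not necessary for a single Monge problem to be solvable, as two Dirac masses show. It is, however, exactly the condition for solvability along the segment joining $\mu$ to $\nu$.

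\begin{theorem}\label{T:nec}
Let $d_L$ be lower semicontinuous, let $W(\mu,\nu)<+\infty$, and set $\nu_t=(1-t)\mu+t\nu$. The following are equivalent:
\begin{itemize}
\item[(a)] some optimal plan in $\Pi(\mu,\nu)$ is non-degenerate;
\item[(b)] some optimal plan in $\Pi(\mu,\nu)$ is reduced;
\item[(c)] for every $t\in(0,1]$ there is an optimal map from $\mu$ to $\nu_t$;
\item[(d)] for some sequence $t_n\downarrow0$ there are optimal maps from $\mu$ to $\nu_{t_n}$.
\end{itemize}
If they hold and $\mu\perp\nu$, every optimal plan is a weak limit of optimal maps. If they hold for both $(\mu,\nu)$ and $(\nu,\mu)$, there is an invertible optimal map.
\end{theorem}

Thus an existence theorem valid for all targets, however it is proved, implies a one-dimensional reduction with continuous conditional probabilities (Corollary \ref{C:all}).

\subsection{Structure of the paper}

Section \ref{S:pre} collects the tools. In Section \ref{S:part} we disintegrate a swept measure along disjoint chains. In Section \ref{S:sol} we rearrange the plan so that it fits this partition, and prove Theorem \ref{T:main}. Theorem \ref{T:nec} is proved in Section \ref{S:nec}. Section \ref{S:app} contains the comparison with \cite{BC} and two applications.

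The examples of Section \ref{S:ex} mark the limits of the results. Assumption 1 of \cite{BC}, read literally, is not sufficient in branching spaces. Infinite chains cannot replace uncountable ones. Theorem \ref{T:nec} fails for Borel distances. Finally, the absolute continuity obtained in \cite[Theorem 1.2]{BC} cannot be required of the $\mu_q$.

\section{Preliminaries}\label{S:pre}

Topological notions refer to $d$. For analytic sets we refer to \cite{Sr}. If $\pi$ sweeps $\xi$, and if $\pi\ll\pi'$ and $\xi'\ll\xi$, then $\pi'$ sweeps $\xi'$. A countable sum of swept measures is swept. A plan and its transpose sweep the same measures.

\subsection{Cyclically monotone sets}

A set $\Gamma\subset\{d_L<+\infty\}$ is $d_L$-cyclically monotone if $\sum_id_L(x_i,y_i)\le\sum_id_L(x_{i+1},y_i)$ for every finite, cyclically indexed family $(x_i,y_i)\in\Gamma$. The inequality then holds for every permutation of the $x_i$. Optimal plans for a Borel cost with values in $[0,+\infty]$ are monotone \cite{BGMS}.

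Given such a $\Gamma$, let $G_0$ be the set of pairs $(z,z')$ such that
\[
d_L(x,z)+d_L(z,z')+d_L(z',y)=d_L(x,y)\quad\text{for some }(x,y)\in\Gamma.
\]
Let $\preceq$ be the reflexive and transitive closure of $G_0$. It is analytic if $\Gamma$ is Borel. The next lemma is a variant of \cite[Lemmas 3.1 and 3.3]{BC}.

\begin{lemma}\label{L:order}
The relation $\preceq$ is $d_L$-cyclically monotone, and
\begin{equation}\label{E:add}
z\preceq z'\preceq z''\quad\Longrightarrow\quad d_L(z,z'')=d_L(z,z')+d_L(z',z'')<+\infty.
\end{equation}
\end{lemma}

\begin{proof}
Take $(z_i,z_i')\in G_0$, with associated pairs $(x_i,y_i)\in\Gamma$. Then
\[
\sum_id_L(x_i,y_i)\le\sum_id_L(x_{i+1},y_i)\le\sum_i\big(d_L(x_i,z_i)+d_L(z_{i+1},z_i')+d_L(z_i',y_i)\big),
\]
so $G_0$ is cyclically monotone. Now take finitely many paths with steps in $G_0$, the $j$-th going from $u_j$ to $v_j$ and having length $\ell_j$. Permute the steps by pairing each intermediate point with itself, and $u_{j+1}$ with $v_j$. This gives $\sum_j\ell_j\le\sum_jd_L(u_{j+1},v_j)$. For a single path we get $\ell_1=d_L(u_1,v_1)$, which proves \eqref{E:add}. Cyclical monotonicity follows too, because diagonal pairs can be deleted from a cycle by the triangle inequality.
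\end{proof}

\subsection{Two tools from measure theory}

The first is the qualitative content of the duality between modulus and plans, due to Ambrosio, Di Marino and Savar\'e \cite[Theorem 5.1 and Proposition 3.2(ii)]{ADS}.

\begin{theorem}\label{T:ADS}
Let $\eta$ be a finite measure on a Polish space $Y$, and let $\Sigma$ be a Borel set of finite positive measures on $Y$. Then at least one of the following holds:
\begin{enumerate}
\item there is a Borel $h:Y\to[0,+\infty]$ with $\int h^2d\eta<+\infty$ and $\int h\,d\lambda=+\infty$ for all $\lambda\in\Sigma$;
\item there is a probability $P$ on $\Sigma$ with $\int\lambda\,P(d\lambda)\ll\eta$.
\end{enumerate}
\end{theorem}

The second is a form of Rokhlin's isomorphism theorem. All the spaces in it are standard Borel.

\begin{lemma}\label{L:iso}
Let $q,\zeta$ be random variables such that the conditional law of $\zeta$ given $q$ is a.s.\ continuous. Let $\xi$ be a probability and $f$ a Borel map such that $f_\sharp\xi$ is the law of $q$ and the conditional probabilities of $\xi$ with respect to $f$ are continuous. Then there is a random point $z$ with law $\xi$ and $f(z)=q$, such that $z$ and $(q,\zeta)$ are a.s.\ Borel functions of each other.
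\end{lemma}

\begin{proof}
Embed the spaces in $\R$. Let $\theta$ be the conditional distribution function of $\zeta$ given $q$, evaluated at $\zeta$. It is uniform on $[0,1]$ and independent of $q$, and $\zeta$ is a.s.\ the conditional $\theta$-quantile. This identifies the law of $(q,\zeta)$ with $f_\sharp\xi\otimes\Leb^1\llcorner_{[0,1]}$, preserving $q$. The same construction identifies $\xi$ with this product. Compose the two identifications.
\end{proof}

\section{Partition into chains}\label{S:part}

We first show how to make a family of continuous measures disjoint. The argument is a purification in the spirit of \cite{DWW}; see \cite{Ma} for the role of continuous kernels in selection problems.

\begin{lemma}\label{L:sel}
Let $\Omega$ be a Borel subset of a Polish space and $P\in\mathcal P(\Omega)$. Let $\omega\mapsto\lambda_\omega$ be a Borel family of continuous probabilities on $X$, and let $B\subset\Omega\times X$ be a Borel set whose sections satisfy $\lambda_\omega(B_\omega)=1$. Then there are a nonzero measure $\xi'\le\int\lambda_\omega P(d\omega)$ and a Borel map $g:X\to\Omega$ such that $(g(z),z)\in B$ for $\xi'$-a.e.\ $z$, $g_\sharp\xi'\ll P$, and the conditional probabilities of $\xi'$ with respect to $g$ are continuous.
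\end{lemma}

\begin{proof}
{\it Step 1.} Choose a compact $K\subset B$ of positive measure for $P(d\omega)\lambda_\omega(dz)$. Let $X_0$ be its projection on $X$, and put $\xi'=\int\lambda_\omega\llcorner_{K_\omega}P(d\omega)$. Let $\mathcal K$ be the set of Borel families $\kappa=(\kappa_\omega)$ of finite positive measures, modulo $P$-null sets, such that
\[
\kappa_\omega(X\setminus K_\omega)=0,\qquad\int\kappa_\omega P(d\omega)=\xi'.
\]
Fix a dense sequence $\phi_j$ in the unit ball of $C(X_0)$, with $\phi_0=1$, and give $\mathcal K$ the distance
\[
D(\kappa,\kappa')=\sum_j2^{-j}\int|\kappa_\omega(\phi_j)-\kappa'_\omega(\phi_j)|\,P(d\omega).
\]
A Cauchy sequence has a subsequence converging weakly for a.e.\ $\omega$, and the two constraints pass to the limit. So $\mathcal K$ is complete.

The mass $\mathrm{at}(\lambda)$ of the largest atom of a measure $\lambda$ on $X_0$ is weakly upper semicontinuous. Hence $\kappa\mapsto\int\min\{1,\mathrm{at}(\kappa_\omega)\}P(d\omega)$ is upper semicontinuous on $\mathcal K$. Its zero set $\mathcal K_c$ is a $G_\delta$ containing $(\lambda_\omega\llcorner_{K_\omega})$. It is therefore a nonempty Baire space.

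{\it Step 2.} Fix a Borel set $U\subset\Omega$. For $\kappa\in\mathcal K_c$ write $\int_U\kappa_\omega P(d\omega)=\theta\xi'$, with $0\le\theta\le1$. The map $\kappa\mapsto\theta$ is continuous into $L^2(\xi')$ with the weak topology. So $\kappa\mapsto\int\theta(1-\theta)\,d\xi'$ is upper semicontinuous, and its zero set $\mathcal K_U$ is a $G_\delta$ in $\mathcal K_c$.

{\it Step 3.} We prove that $\mathcal K_U$ is dense. Take $\kappa\in\mathcal K_c$, a finite Borel partition $(D_i)$ of $X_0$, and independent variables $s_i$, uniform on $(0,1)$. Define the random set $E=\bigcup_i\{z\in D_i:s_i<\theta(z)\}$ and put
\[
\kappa'_\omega=\frac{\chi_E}{\theta}\,\kappa_\omega\quad(\omega\in U),\qquad
\kappa'_\omega=\frac{1-\chi_E}{1-\theta}\,\kappa_\omega\quad(\omega\notin U),
\]
with $0/0=0$. We have $\theta>0$ on $E$ and $\theta<1$ outside $E$. So the integrals of $\kappa'_\omega$ over $U$ and $\Omega\setminus U$ are $\chi_E\xi'$ and $(1-\chi_E)\xi'$. Thus $\kappa'\in\mathcal K_U$ for every value of the $s_i$.

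For a.e.\ $\omega\in U$ we have $\kappa_\omega(\{\theta=0\})=0$. On $\{\theta>0\}$ the weight $\chi_E/\theta$ has mean $1$, and its restrictions to different cells are independent. Split the integral according to whether $\theta\ge1/L$ or not, and bound the variance of the first part. We get
\[
\E|\kappa'_\omega(\phi_j)-\kappa_\omega(\phi_j)|\le L\Big(\sum_i\kappa_\omega(D_i)^2\Big)^{1/2}+2\kappa_\omega(\{\theta<1/L\}).
\]
Since $\kappa_\omega$ is continuous, the sum tends to $0$ with the mesh of the partition. As $L$ is arbitrary, the left-hand side tends to $0$ as well. It is bounded by $2\kappa_\omega(X)$. The case $\omega\notin U$ is symmetric. By dominated convergence $\E D(\kappa,\kappa')\to0$, which proves density.

{\it Step 4.} By Baire's theorem, some $\kappa$ belongs to $\mathcal K_U$ for all $U$ in a countable base of $\Omega$. Under $P(d\omega)\kappa_\omega(dz)$, the conditional law of $\omega$ given $z$ takes only the values $0$ and $1$ on this base. So it is a Dirac mass $\delta_{g(z)}$, that is,
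\[
(g,\Id)_\sharp\xi'=P(d\omega)\kappa_\omega(dz).
\]
All the assertions follow from this identity.
\end{proof}

The next proposition takes the place of the disintegration along rays. The use of modulus to represent a measure along curves is known from the theory of Alberti representations, see \cite{DE,BES}. Here we also need to control the law of the end points.

\begin{proposition}\label{P:part}
Suppose that $\pi$ sweeps $\xi$. Then there are a Borel map $g$, from a Borel set of full $\xi$-measure to a Borel subset $\Omega$ of a Polish space, and a Borel map $\Omega\ni\omega\mapsto(x_\omega,y_\omega)\in X\times X$, such that:
\begin{enumerate}
\item $g^{-1}(\omega)$ is a chain from $x_\omega$ to $y_\omega$;
\item the conditional probabilities $\xi_\omega$ of $\xi$ with respect to $g$ are continuous;
\item the image of $g_\sharp\xi$ under $\omega\mapsto(x_\omega,y_\omega)$ is absolutely continuous with respect to $\pi$.
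\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1.} Let $\Omega_0$ be the set of $\omega=(x,y,\lambda)\in X\times X\times\mathcal P(X)$ such that $d_L(x,y)<+\infty$, $\lambda$ is continuous, and \eqref{E:chain} holds for $\lambda\otimes\lambda$-a.e.\ $(z,z')$. It is a Borel set. Write $\tau=d_L(x,\cdot)$. Let $B_\omega$ be the set of $z$ such that \eqref{E:chain} holds for $\lambda$-a.e.\ $z'$ and $\tau(z)$ belongs to the support of $\tau_\sharp\lambda$. The sets $B_\omega$ are the sections of a Borel set $B$, and $\lambda(B_\omega)=1$.

Each $B_\omega$ is a chain from $x$ to $y$. Indeed, if $z_1,z_2\in B_\omega$, then for $\lambda$-a.e.\ $z'$
\[
|\tau(z_1)-\tau(z_2)|\le d_L(z_1,z_2)\le|\tau(z_1)-\tau(z')|+|\tau(z')-\tau(z_2)|,
\]
and $\tau(z')$ can be taken arbitrarily close to $\tau(z_1)$.

{\it Step 2.} Let $A$ be a Borel set with $\xi(A)>0$. Apply Theorem \ref{T:ADS} on the disjoint union $Y=(X\times X)\sqcup X$, with
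\[
\eta=\pi+\xi\llcorner_A,\qquad\Sigma=\{\delta_{(x,y)}+\lambda:(x,y,\lambda)\in\Omega_0\}.
\]
Suppose that the first alternative holds. Then $\Gamma=\{(x,y):h(x,y)<+\infty\}$ has full $\pi$-measure, and $A'=A\cap\{h\le L\}$ has positive $\xi$-measure for large $L$. So $A'$ contains an uncountable Borel chain from $x$ to $y$, with $(x,y)\in\Gamma$. This chain carries a continuous probability $\lambda$. Then $(x,y,\lambda)\in\Omega_0$ and $h(x,y)+\int h\,d\lambda<+\infty$, a contradiction.

Hence there is $P\in\mathcal P(\Omega_0)$ such that the law of $(x,y)$ is absolutely continuous with respect to $\pi$, and $\int\lambda\,dP\ll\xi\llcorner_A$.

{\it Step 3.} Lemma \ref{L:sel} gives $\xi'$ and $g$. The measure $\xi'$ is equivalent to $\xi\llcorner_E$ for a Borel set $E\subset A$ of positive measure, on which we may assume $z\in B_{g(z)}$. Properties (2) and (3) are invariant under passing to an equivalent measure, so the statement holds for $\xi\llcorner_E$. By exhaustion, countably many disjoint sets $E_n$ of this kind cover $\xi$-almost all of $X$. If $g_n$ are the corresponding maps, take $\Omega=\Omega_0\times\N$ and $g=(g_n,n)$ on $E_n$.
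\end{proof}

\section{Solution to the Monge problem}\label{S:sol}

The mass starting from a chain need not travel along that chain. However, by Point (3) of Proposition \ref{P:part}, a small part of the plan crosses the chain from end to end. We use this part to shift the sources by one block along the chain.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\pi$ be concentrated on the Borel cyclically monotone set $\Gamma\subset\{d_L<+\infty\}$, and let $\preceq$ be as in Lemma \ref{L:order}. We may assume $\mu_\pi\ne0$. Let $M$ be a Borel set such that
\begin{equation}\label{E:M}
\pi\text{ sweeps }\mu\llcorner_M,\qquad\mu_\pi(X\setminus M)=0,
\end{equation}
for instance $M=\{d\mu_\pi/d\mu>0\}$. Apply Proposition \ref{P:part} to $\xi=\mu\llcorner_M$. For $z\in M$ with $g(z)=\omega$, put
\[
\tau(z)=d_L(x_\omega,z),\qquad F(z)=\xi_\omega(\{\tau\le\tau(z)\}).
\]
Since $\tau$ is injective on each chain, $F$ is uniform on $[0,1]$ under $\xi_\omega$. After removing a null set from $M$, we may assume that $g$ is defined on $M$, that $F>0$, and that $(x_\omega,y_\omega)\in\Gamma$ and $x_\omega\neq y_\omega$ for all $\omega\in g(M)$.

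{\it Step 1: exchange of destinations.} Let $h$ be a finite Borel version of the density in Point (3) of Proposition \ref{P:part}. Fix $\delta\in(0,1/4]$ and set
\[
\ve(\omega)=\frac{\delta}{1+h(x_\omega,y_\omega)},\qquad\sigma=\ve(g(z))\,\pi\llcorner_{M\times X}(dz\,dw).
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the images of $\sigma$ under the maps sending $(z,w)$ to
\[
(x_{g(z)},y_{g(z)}),\qquad(z,y_{g(z)}),\qquad(x_{g(z)},w),
\]
respectively. Then $\sigma\le\delta\pi$ and $\sigma_1=\frac{\delta h}{1+h}\pi\le\delta\pi$. Hence
\[
\pi'=\pi-\sigma-\sigma_1+\sigma_2+\sigma_3
\]
belongs to $\Pi(\mu,\nu)$, satisfies $\pi'\ge\sigma_2$, and is concentrated on $\preceq$. For $\sigma$-a.e.\ $(z,w)$, with $\omega=g(z)$, \eqref{E:add} gives
\[
d_L(z,y_\omega)+d_L(x_\omega,w)=d_L(x_\omega,y_\omega)+d_L(z,w).
\]
So $\I(\pi')=\I(\pi)$. The common first marginal of $\sigma_1$ and $\sigma_3$ is at most $\mu_\pi$, so $\pi'$ still leaves fixed the mass outside $M$.

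{\it Step 2: shift.} Let $(u,v)$ be a random pair with law $\pi'$. Since $\pi'\ge\sigma_2$, we can introduce an event, on which the pair is called \emph{marked}, such that the law of $(u,v)$ restricted to this event is $\sigma_2$. Given $u\in M$, the pair is marked with probability $\ve(g(u))$, and in that case $v=y_{g(u)}$.

For $z\in M$, with $\ve=\ve(g(z))$, let $k(z)\ge0$ be the integer such that
\[
(1-\ve)^{k(z)+1}<F(z)\le(1-\ve)^{k(z)}.
\]
Set $f=(g,k)$, and let $\mu\llcorner_M=\int\mu_q\,m(dq)$ be the corresponding disintegration. The $\mu_q$ are normalized restrictions of the $\xi_\omega$, so they are continuous. On the event $\{u\in M\}$ define the random label
\[
q=\begin{cases}(g(u),0)&\text{if the pair is marked,}\\(g(u),k(u)+1)&\text{otherwise.}\end{cases}
\]
Under $\xi_\omega$ we have $k=j$ with probability $\ve(1-\ve)^j$. Given $g(u)=\omega$, the second entry of $q$ equals $0$ with probability $\ve$, and equals $j\ge1$ with probability $(1-\ve)\cdot\ve(1-\ve)^{j-1}$. Therefore the law of $q$ on $\{u\in M\}$ is $m$.

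Moreover, a.s.\ on $\{u\in M\}$,
\begin{equation}\label{E:key}
z\preceq v,\qquad d_L(z,v)+\tau(z)=d_L(u,v)+\tau(u)\qquad\text{for all }z\in f^{-1}(q).
\end{equation}
Indeed, for a marked pair $v=y_\omega$, and both sides equal $d_L(x_\omega,y_\omega)$. Otherwise $k(z)>k(u)$, so $\tau(z)<\tau(u)$. Then $z\preceq u\preceq v$ and \eqref{E:add} applies.

{\it Step 3: cost and convergence.} Call a random point $z$ \emph{admissible} if it has law $\mu$, if $z=u$ on $\{u\notin M\}$, and if $z\in f^{-1}(q)$ on $\{u\in M\}$. The law of $(z,v)$ then belongs to $\Pi(\mu,\nu)$ and is concentrated on $\preceq$. Given $g(u)=\omega$, both $z$ and $u$ have law $\xi_\omega$, and $\tau$ is bounded on $g^{-1}(\omega)$. Taking conditional expectations in \eqref{E:key}, we obtain
\begin{equation}\label{E:cost}
\E\,d_L(z,v)=\E\,d_L(u,v)=\I(\pi).
\end{equation}

For a.e.\ $p\in M$, the number $\tau(p)$ is the $F(p)$-quantile of $\tau_\sharp\xi_{g(p)}$. Since $(g,\tau)$ is injective, there is a Borel map $Z$, independent of $\delta$, with $Z(g,F)=\Id$ a.e.\ on $M$. For an unmarked pair with $u\in M$ we have $g(z)=g(u)$ and $|F(z)-F(u)|\le2\delta$. The pair is marked with probability at most $\delta$. By Lusin's theorem, $Z$ is uniformly continuous on compact sets of almost full $(g,F)_\sharp\xi$-measure. Hence $d(z,u)\to0$ in probability as $\delta\to0$, for any choice of admissible points. Since $\pi'\to\pi$ in total variation, the law of $(z,v)$ converges weakly to $\pi$.

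{\it Step 4: proof of (1) and (2).} On $\{u\in M\}$, draw $z$ from $\mu_q$, conditionally independently of $v$ given $q$. Since $q$ has law $m$, this defines an admissible point. By \eqref{E:key} the law of $(z,v)$ is reduced, with $\nu_q$ the conditional law of $v$ given $q$. This proves (1).

Next let $s$ be an independent uniform variable. On $\{u\in M\}$ apply Lemma \ref{L:iso} with $\zeta=(v,s)$. We obtain an admissible $z$ such that $v=T(z)$ a.s.\ for a Borel map $T$, equal to the identity outside $M$. By Step 3, letting $\delta\to0$ proves (2).

{\it Step 5: proof of (3).} Now take $M=\{d(\mu_\pi+\nu_\pi)/d(\mu+\nu)>0\}$. Then \eqref{E:M} holds both for $\pi$ and for its transpose. Perform at once the exchange of Step 1 and the symmetric exchange, built from a partition of $\nu\llcorner_M$. The subtracted measures add up to at most $4\delta\pi\le\pi$. So the resulting plan $\pi'$ has all the properties obtained in Step 1, and it dominates the sum of $\sigma_2$ and of its counterpart. We can therefore mark the pair $(u,v)$ at the source and at the target on \emph{disjoint} events.

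Steps 2 and 3 apply on each side. They give labels $q$ and $\hat q$ on the event $\{u\in M\}$, which a.s.\ coincides with $\{v\in M\}$. Let $z$ be admissible at the source and $w$ admissible at the target. Then $z\preceq v$ and $u\preceq w$. Since the marks are disjoint, $z\preceq u$ or $v\preceq w$. In either case \eqref{E:add} yields
\[
z\preceq w,\qquad d_L(z,w)=d_L(z,v)+d_L(u,w)-d_L(u,v).
\]
By \eqref{E:cost} on both sides, the law of $(z,w)$ is monotone and has cost $\I(\pi)$. It converges weakly to $\pi$ as $\delta\to0$.

Choose $z$ by Lemma \ref{L:iso} with label $q$ and $\zeta=(\hat q,s)$. Choose $w$ with label $\hat q$ and $\zeta=(q,s)$. On $\{u\in M\}$, each of $z,w$ determines $(q,\hat q,s)$ and is determined by it. Elsewhere $z=w\notin M$. So $w=T(z)$ with $T$ invertible.

{\it Step 6: the converse.} Let $\rho$ be reduced, with the notation of Definition \ref{D:red}. Let $\mu_\rho(A)>0$ and $\rho(\Gamma_0)=1$. Since $\mu_\rho\le\mu\llcorner_M$, we can fix $q$ satisfying (1)--(3) of that definition, with $\mu_q(A)>0$ and $\mu_q\otimes\nu_q(\Gamma_0)=1$. For $\mu_q$-a.e.\ $x\in A$, the set
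\[
C=\{z\in A\cap f^{-1}(q):\tau(z)>\tau(x)\}
\]
has positive $\mu_q$-measure, and so it is uncountable. Choose $(x,y)\in\Gamma_0$ with $x\in f^{-1}(q)$ of this kind and $d_L(\cdot,y)+\tau$ a finite constant on $f^{-1}(q)$. Then $C$ is a chain from $x$ to $y$.
\end{proof}

\begin{remark}
Suppose that $\pi$ is non-degenerate and has finite cost, but is not monotone. The triangle inequality still gives ``$\le$'' in the cost identities of Steps 1--3. So there is a transport map with $\I(T)\le\I(\pi)$.
\end{remark}

\section{Necessity of the non-degeneracy condition}\label{S:nec}

We first leave the common mass in place without losing any chain. Compare \cite[Proposition 4.7]{BC}, where the idea of composing the plan with itself is mentioned.

\begin{lemma}\label{L:short}
Let $d_L$ be Borel and $\pi\in\Pi(\mu,\nu)$ optimal. There is an optimal $\bar\pi\in\Pi(\mu,\nu)$ with $\mu_{\bar\pi}=(\mu-\nu)^+$ and $\nu_{\bar\pi}=(\nu-\mu)^+$, which sweeps every measure swept by $\pi$.
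\end{lemma}

\begin{proof}
Assume $\mu\ne\nu$. Put $\alpha=(\mu-\nu)^+$, $\beta=(\nu-\mu)^+$, $h=d(\mu\wedge\nu)/d\nu$, and write $\pi=\mu(dz)\pi_z(dw)$. Start particles with distribution $\alpha$. A particle at $z$ jumps to $w$ with law $\pi_z$. It then goes on with probability $h(w)$, and otherwise stops.

Let $\eta_k$ be the distribution of the starting point of the $k$-th jump. Then $\eta_1=\alpha$ and $\eta_{k+1}=h\int\pi_z\,\eta_k(dz)$. By induction, all partial sums of $\eta=\sum_k\eta_k$ are bounded by $\alpha+h\nu=\mu$. In particular almost every particle stops. The final positions have distribution $(1-h)\int\pi_z\,\eta(dz)\le\beta$, and equality holds because the masses agree.

Let $\bar\pi$ be the sum of $(\Id,\Id)_\sharp(\mu\wedge\nu)$ and of the joint distribution of initial and final positions. Then
\[
\I(\pi)\le\I(\bar\pi)\le\iint d_L(z,w)\,\pi_z(dw)\,\eta(dz)\le\I(\pi).
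\]
Hence $\bar\pi$ is optimal, and $\eta(dz)\pi_z(dw)=\pi$ off the diagonal. Moreover almost every trajectory is \emph{straight}: its length equals the distance between its end points.

Let $\Gamma$ be a Borel set with $\bar\pi(\Gamma)=1$. The pairs that occur as a jump of a straight trajectory with end points in $\Gamma$ form an analytic set. Its union with the diagonal has full $\pi$-measure, so it contains a Borel set of full measure. A chain between the ends of such a jump is also a chain between the ends of the trajectory. This proves the last assertion.
\end{proof}

\begin{proposition}\label{P:nec}
In the setting of Theorem \ref{T:nec}, condition {\rm(d)} implies that some optimal plan in $\Pi(\mu,\nu)$ sweeps $(\mu-\nu)^+$.
\end{proposition}

\begin{proof}
We compose the given maps in a dense order. Write $W=W(\mu,\nu)$. Let $T_n$ be optimal from $\mu$ to $\nu_{t_n}$, so that $\I(T_n)\le t_nW$. Passing to a subsequence, we may assume $c=\prod_n(1-t_n)>0$. Let $(r_n)$ be a sequence of distinct points equidistributed in $[0,1]$.

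{\it Step 1: finite compositions.} Fix $N$. A particle starts at a point $x$ with law $\mu$, and is initially \emph{active}. It undergoes the operations $n=1,\dots,N$, in the order of increasing $r_n$. Operation $n$ takes it from its current position $u_n$ to a position $v_n$, as follows. If the particle is inactive, $v_n=u_n$. If it is active, $v_n=T_n(u_n)$, and it then becomes inactive with probability $t_n\frac{d\nu}{d\nu_{t_n}}(v_n)$. A particle that is still active at the end is moved by an optimal plan from $\mu$ to $\nu$. Let $y$ be the final position.

Let $s$ be the product of $1-t_n$ over the operations already performed. By induction, the active particles have distribution $s\mu$, the inactive ones have distribution $(1-s)\nu$, and the expected length travelled so far is at most $(1-s)W$. Consequently:
\begin{itemize}
\item $y$ has law $\nu$, and the expected total length is at most $W$;
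\item the laws of $u_n$ and $v_n$ are bounded by $\mu+\nu$;
\item the law of $(u_n,v_n)$ is at least $c\,(\Id,T_n)_\sharp\mu$.
\end{itemize}

{\it Step 2: the limit.} Set $u_n=v_n=x$ for $n>N$. The laws of $(x,y,u_1,v_1,u_2,\dots)$ are tight. Pass to a weak limit along a subsequence $N\to\infty$, keeping the same letters. The law $\pi$ of $(x,y)$ belongs to $\Pi(\mu,\nu)$, and the third property above holds for every $n$. If $r_n<r_l$, lower semicontinuity gives
\[
\E\big[d_L(x,u_n)+d_L(u_n,v_n)+d_L(v_n,u_l)+d_L(u_l,y)\big]\le W\le\E\,d_L(x,y).
\]
So $\pi$ is optimal, and a.s.\ all these sums equal $d_L(x,y)$. Thus $\{u_n\}$ is a chain from $x$ to $y$ and, with $\tau=d_L(x,\cdot)$,
\begin{equation}\label{E:strict}
r_n<r_l\quad\Longrightarrow\quad\tau(u_n)+d_L(u_n,v_n)\le\tau(u_l).
\end{equation}

The closure of a chain from $x$ to $y$ is again such a chain, and $\tau$ is continuous on it. Indeed, $d_L(x,\cdot)$ and $d_L(\cdot,y)$ are lower semicontinuous, so their sum equals $d_L(x,y)$ on the closure, and both are continuous there. The second identity in \eqref{E:chain} then follows from lower semicontinuity and the triangle inequality.

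{\it Step 3: uncountable chains.} Let $H=\{d\mu/d(\mu+\nu)>1/2\}$. If $E$ is the set of fixed points of $T_n$ in $H$, then $\mu(E)\le\nu_{t_n}(E)$. This gives $\mu(E)\le\nu(E)$, and so $\mu(E)=0$.

It is enough to test Definition \ref{D:sweep} on compact sets $A\subset H$ with $\mu(A)>0$. Call $n$ \emph{good} if $u_n\in A$ and $v_n\ne u_n$. Each $n$ is good with probability at least $c\mu(A)$. By the reverse Fatou lemma, the good indices have positive upper density with positive probability. On this event, the closure $S$ of $\{r_n:n\text{ good}\}$ has positive Lebesgue measure, by equidistribution.

The closure $C$ of $\{u_n:n\text{ good}\}$ is a compact chain contained in $A$. For each $r\in S$ choose good indices $n_j$ such that $r_{n_j}\to r$ and $u_{n_j}$ converges, and call the limit $z_r\in C$. Suppose that $r<r'$ belong to $S$ and that two points of $S$ lie strictly between them. Then $r<r_n<r_l<r'$ for some good $n,l$, and \eqref{E:strict} gives
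\[
\tau(z_r)\le\tau(u_n)<\tau(u_l)\le\tau(z_{r'}).
\]
So $r\mapsto z_r$ is at most three-to-one, and $C$ is uncountable. This happens with positive probability, hence also for some $(x,y)$ in any prescribed set of full $\pi$-measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nec}]
Conditions (a) and (b) are equivalent by Theorem \ref{T:main}. If $\pi$ is as in (a), the plan $(1-t)(\Id,\Id)_\sharp\mu+t\pi\in\Pi(\mu,\nu_t)$ is non-degenerate and has cost $tW(\mu,\nu)$. It is optimal, because
\[
W(\mu,\nu)\le W(\mu,\nu_t)+W(\nu_t,\nu)\le W(\mu,\nu_t)+(1-t)W(\mu,\nu).
\]
So Theorem \ref{T:main} gives (c), which implies (d). Proposition \ref{P:nec} and Lemma \ref{L:short} show that (d) implies (a).

If $\mu\perp\nu$, then $\mu_{\pi'}=\mu$ for every $\pi'\in\Pi(\mu,\nu)$. For $\pi'$ optimal and $\pi$ as in (a), the plans $(1-s)\pi'+s\pi$ with $0<s<1$ are therefore optimal and non-degenerate. Apply Theorem \ref{T:main}(2) and let $s\to0$.

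Finally, a non-degenerate plan sweeps $(\mu-\nu)^+\le\mu_\pi$. If (a) holds for both pairs, averaging gives an optimal plan that sweeps $|\mu-\nu|$. Apply Lemma \ref{L:short} and Theorem \ref{T:main}(3).
\end{proof}

\section{Applications}\label{S:app}

\subsection{Non-branching spaces}

Let $(X,d_L)$ be geodesic and non-branching, and let $\pi$ be monotone and concentrated on $\Gamma$. In \cite[Section 3]{BC} the authors construct an analytic set $G\supset\Gamma$ of oriented transport rays, the relation $R=G\cup G^{-1}$, and the analytic set $\mathcal T$ of inner points of rays. They prove that $R(z)$ is a single geodesic for $z\in\mathcal T$. None of this uses the continuity or the local compactness of geodesics. For $t>0$ put
\begin{equation}\label{E:At}
A_t=\{z:\ (x,z)\in G\text{ and }d_L(x,z)=t\text{ for some }x\in A\}.
\end{equation}
The set $A_t\setminus\mathcal T$ consists of final points, and in \cite{BC} the problem is normalized so that these are $\mu$-negligible. Hence their Assumption 1 implies the hypothesis of the next proposition.

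\begin{proposition}\label{P:BC}
Assume that, for every Borel set $A$ with $\mu_\pi(A)>0$, one has $\mu(A_t\cap\mathcal T)>0$ for uncountably many $t>0$. Then $\pi$ is non-degenerate.
\end{proposition}

\begin{proof}
Suppose that Definition \ref{D:sweep} fails for $A$ and $\Gamma_0\subset\Gamma$. Shrinking $A$, we may assume that for each $x\in A$ there is $y(x)\ne x$ with $(x,y(x))\in\Gamma_0$.

Fix $z\in\mathcal T$. The set $B_z=A\cap G^{-1}(z)$ lies on the geodesic $R(z)$, and at most one of its points is outside $\mathcal T$. If $x\in B_z\cap\mathcal T$, the single geodesic $R(x)$ contains both $z$ and $y(x)$. So the points of $B_z$ that follow $x$ within distance $d_L(x,y(x))$ form an analytic chain from $x$ to $y(x)$. This chain is countable, since otherwise it would contain a Cantor set. A subset of $\R$ is countable if each of its points has a right neighbourhood meeting it in a countable set. Hence $B_z$ is countable.

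The analytic set $\{(z,t):z\in A_t\cap\mathcal T\}$ thus has countable $z$-sections. By Lusin's theorem \cite[Section 5.10]{Sr}, it is covered by the graphs of countably many Borel functions $\varphi_n$. If $\mu(A_t\cap\mathcal T)>0$, then $t$ is an atom of some $(\varphi_n)_\sharp\mu$. There are only countably many such $t$, a contradiction.
\end{proof}

\subsection{Transport densities}

Suppose that $\pi$ is the law of $(\gamma_0,\gamma_1)$, where $(\gamma_s)_{s\in[0,1]}$ is a jointly measurable random geodesic of constant speed. Its \emph{transport density} is the measure
\[
\mathfrak a(A)=\E\big[d_L(\gamma_0,\gamma_1)\,\Leb^1(\{s:\gamma_s\in A\})\big].
\]

\begin{corollary}\label{C:dens}
Let $d_L$ be Borel and $\pi$ optimal. If $(\mu-\nu)^+\ll\mathfrak a$, there is an optimal map. If $|\mu-\nu|\ll\mathfrak a$, there is an invertible one.
\end{corollary}

\begin{proof}
If $\mathfrak a(A)>0$, then with positive probability $\gamma$ is nonconstant and meets $A$ at uncountably many times. So $\pi$ sweeps $\mathfrak a$. Apply Lemma \ref{L:short} and Theorem \ref{T:main}.
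\end{proof}

\subsection{From existence to reduction}

\begin{corollary}\label{C:all}
Let $d_L$ be lower semicontinuous. Assume that there is an optimal map from $\mu$ to every probability at finite $W$-distance. Then, for each such $\nu$, there is a reduced optimal plan, and every optimal plan is a weak limit of optimal maps. If $\nu$ satisfies the same assumption as $\mu$, these maps can be taken invertible.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{T:nec}. Let $\pi$ be optimal. Write $\pi\llcorner_{\{x\ne y\}}=\sum_j\sigma_j$, where $\sigma_j$ has mutually singular marginals $\alpha_j,\beta_j$. Apply Proposition \ref{P:nec} and Lemma \ref{L:short} to the pair $(\mu,\mu-\alpha_j+\beta_j)$. We obtain a plan that sweeps $\alpha_j$, whose off-diagonal part $\sigma_j^*$ has marginals $\alpha_j,\beta_j$ and cost at most $\I(\sigma_j)$.

Replacing each $\sigma_j$ by $\sigma_j^*$ gives an optimal plan $\pi^*$ that sweeps $\mu_\pi$, with $\mu_{\pi^*}=\mu_\pi$ and $\nu_{\pi^*}=\nu_\pi$. Apply Theorem \ref{T:main} to $(1-s)\pi+s\pi^*$ and let $s\to0$. For the last assertion, first average $\pi^*$ with the plan obtained in the same way from $\nu$.
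\end{proof}

For example, by \cite{CDP} the corollary applies to every norm on a convex body of $\R^n$, with $\mu\ll\Leb^n$. Likewise, \cite{Ko} and Theorem \ref{T:nec} give a one-dimensional reduction in every Hilbert geometry, for compactly supported marginals with $\mu\ll\Leb^n$.

\section{Examples}\label{S:ex}

\begin{example}[Translations of sets do not suffice under branching]
On $X=\R\times[0,+\infty)$, let the distance between $(s,h)$ and $(s',h')$ be $|h-h'|$ if $s=s'$, and $h+|s-s'|+h'$ otherwise. This space satisfies all the standing assumptions of \cite{BC} except non-branching. Let $\lambda_h$ be the length measure on $[0,1]\times\{h\}$ and $\lambda'$ the one on $[1,2]\times\{0\}$. Put
\[
\mu=\tfrac12\lambda_1+\tfrac12\lambda',\qquad\nu=\tfrac14\lambda_2+\tfrac34\delta_{(3,0)}.
\]
Let $\pi$ send half of the mass at $(s,1)$ to $(s,2)$, and all the rest to $(3,0)$. The $1$-Lipschitz function $\varphi(s,h)=s+|h-1|$ satisfies $\varphi(y)-\varphi(x)=d_L(x,y)$ for $\pi$-a.e.\ $(x,y)$. So $\pi$ is optimal, and every optimal plan satisfies the same identity.

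If $\mu(A)>0$, then $A$ contains a set $A'\times\{h\}$ in the support of $\mu$ with $\Leb^1(A')>0$. With the notation \eqref{E:At}, $A_{t+h}\supset((A'+t)\cap[1,2])\times\{0\}$. Thus $\int_0^\infty\mu(A_t)\,dt>0$. However, an optimal plan can supply $(s,2)$ only from $(s,1)$. A map would produce the density $0$ or $1/2$ at height $2$, instead of $1/4$. So there is no optimal map.
\end{example}

\begin{example}[Infinite chains do not suffice]
On $\R$ put $d_L(x,y)=|x-y|$ if $x-y\in\Q$, and $+\infty$ otherwise. Let $\mu=\Leb^1\llcorner_{[0,1]}$ and $\nu=\frac12\Leb^1\llcorner_{[1,3]}$. The plan that splits $x$ equally between $x+1$ and $x+2$ is optimal. For every Borel set $A$ and a.e.\ $x\in A$, we have $x+1/n\in A$ for infinitely many $n$. These points form an infinite chain from $x$ to $x+1$.

A map of finite cost is a translation on some set $E\subset[0,1]$ of positive measure. It would give $\nu(T(E))\ge\Leb^1(T(E))>0$, which is impossible.
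\end{example}

\begin{example}[Lower semicontinuity is needed in Theorem \ref{T:nec}]
On $\R$ put $d_L(x,y)=|x-y|$ if $y=px+q$ for some rationals $p>0$ and $q$, and $+\infty$ otherwise. Let $\mu=\Leb^1\llcorner_{[0,1]}$ and $\nu=\Leb^1\llcorner_{[1,2]}$. For rational $t$, the increasing map from $\mu$ to $\nu_t$ is piecewise affine with rational coefficients, so it is optimal. Thus (d) holds. All chains are countable, so (a) fails.
\end{example}

\begin{example}[The conditional probabilities cannot be made absolutely continuous]
Let $X$ be the set of $(s,w)\in[0,1]\times C([0,1])$ such that $w(0)=0$ and $w$ is constant on $[s,1]$. The lower semicontinuous distance
\[
d_L((s,w),(s',w'))=s+s'-2\max\{r\le\min\{s,s'\}:w=w'\text{ on }[0,r]\}
\]
makes $X$ a real tree with height function $s$. Let $B$ be a Brownian motion, let $\gamma_s=(s,B_{\cdot\wedge s})$, and let $S$ be uniform on $[0,1]$ and independent of $B$. Let $\pi\in\Pi(\mu,\nu)$ be the law of $(\gamma_S,\gamma_1)$.

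The height is $1$-Lipschitz. So $\pi$ is optimal, and every optimal plan sends a stopped path to one of its extensions. The transport density of $\pi$ is $s\mu$, which is equivalent to $\mu$. Hence $\pi$ is non-degenerate, and optimal maps and reduced optimal plans exist.

Suppose that in some reduced optimal plan $\mu_q\ll\mathcal H^1_{d_L}$ for all $q$ in a set $Q_0$ with $m(Q_0)>0$. Draw $q$ from $m$. Then draw, independently, two points from $\mu_q$ and one from $\nu_q$. The last point has law $\nu$, so we may call it $\gamma_1$, and the other two are $\gamma_s$ and $\gamma_{s'}$. On $\{q\in Q_0\}$, the law of $(s,s',\gamma_1)$ is absolutely continuous with respect to $\Leb^2\otimes\nu$. By Fubini's theorem there are deterministic $s<s'$ such that $f(\gamma_s)=f(\gamma_{s'})$ with positive probability.

A fibre of $f$ embeds isometrically in $\R$, so it has at most two points of height $s'$. Thus, with positive probability, $\gamma_{s'}$ lies in a finite set determined by $\gamma_s$. This is impossible, because the law of $\gamma_{s'}$ given $\gamma_s$ is continuous.
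\end{example}

\end{document}
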